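\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Intersite Correlations and the Onset of Freezing in a Periodic Long-Range Josephson Array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the large-$N$ dynamics of a periodic long-range Josephson array to all orders in the coupling, for any flux per strip $\alpha\le1$. It is governed by self-consistent one-dimensional chains. The accepted single-site theory, which maps the array onto the $p=4$ spherical model, omits terms that are larger by a factor $1/\alpha$ than those it keeps. Freezing therefore sets in at a reduced temperature of order $\alpha^{1/2}$ rather than $\alpha^{1/4}$. We confirm this scale with rigorous bounds on the relaxation time, on the energy, and on the lifetime of a family of phase patterns.
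\end{abstract}
\maketitle

Frustration can produce a glass in a system with no randomness, but few models allow this to be followed analytically. The standard examples have deterministic couplings of infinite range. They are solved by reduction to one site in a self-consistent bath, just as for rotationally invariant random couplings \cite{MPR,PP}. For iterative dynamics this equivalence has now been proved, provided that the coupling matrix and its products are suitably delocalized \cite{DLS,GJKP}.

The periodic long-range Josephson array is of special interest because it can be fabricated \cite{ST}. Its statics were studied by Chandra, Ioffe and Sherrington \cite{CIS}. Chandra, Feigelman and Ioffe \cite{CFI} then found a dynamical glass transition at a reduced temperature $\Theta_G\propto-\alpha^{1/4}$, where $\alpha\ll1$ is the flux per strip. The equations were later identified with those of the $p=4$ spherical spin glass \cite{CFIK}, and this became the accepted description \cite{review}. All of these analyses use a single-site self-energy. In this Letter we show that the single-site reduction fails for the array even at $N=\infty$. We derive the equations that replace it, without assuming that $\alpha$ is small, and we check their main consequence by nonperturbative bounds.

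The array has $N$ horizontal and $N$ vertical wires, with a junction at every crossing. The order parameters of the two layers are unit complex numbers $s_j$ and $v_k$, and the Hamiltonian of Ref.~\cite{CFI} is
\begin{equation}
\frac{\mathcal H}{T}=-2b\re s^\dagger Uv,\qquad
U_{jk}=\sqrt{\frac{\alpha}{N}}\;e^{2\pi i\alpha jk/N}.
\label{H}
\end{equation}
Here $b=T_0/T$, $T_0=J_0/\sqrt\alpha$ and $\Theta=(T-T_0)/T_0$. We label the wires from the center, so that $x=j/N$ and $y=k/N$ lie in $(-\frac12,\frac12)$. Each of the $2N$ phases obeys
\begin{equation}
\dot\phi=-\partial_\phi\mathcal H/T+\zeta,\qquad
\langle\zeta(t)\zeta(t')\rangle=2\delta(t-t'),
\label{L}
\end{equation}
with independent noises and with time in microscopic units. We take $L=N/\alpha$ to be an integer, which shifts $\alpha$ by $O(1/N)$. Up to phases, $U$ is then a corner of the unitary $L\times L$ Fourier matrix, so $\|U\|\le1$. The matrix $P=UU^\dagger=U^\dagger U$ depends only on $d=j-j'$:
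\begin{equation}
P_d=\frac{\sin\pi\alpha d}{L\sin(\pi d/L)}\;\longrightarrow\;\frac{\sin\pi\alpha d}{\pi d}.
\label{P}
\end{equation}
Throughout, $c$ and $C$ are positive absolute constants, $o(\cdot)$ refers to $N\to\infty$ at fixed $\alpha$ and $T$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

We first describe the physical picture and state our results. The kernel (\ref{P}) was used in Ref.~\cite{CIS} to find the $\alpha N$ soft modes. However, its off-diagonal elements do not vanish as $N\to\infty$. Parallel wires fewer than $1/\alpha$ spacings apart feel nearly the same local field $u_j=(Uv)_j$, so each layer fluctuates like a one-dimensional superconductor. Position in one layer acts as wavenumber in the other. As $T$ falls through $T_0$, the amplitude of $u$ becomes rigid. The winding of its phase can then change only by rare phase slips, and the array remembers its winding pattern. Four statements make this precise.

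(i) For any $\alpha\le1$, the $N\to\infty$ correlation and response functions after a start from random phases are given, at finite times and to every order in $b$, by the chain equations (\ref{chain})--(\ref{dyson}) below.

(ii) Let $\tau$ be the longest relaxation time of (\ref{L}), that is, its inverse spectral gap. For every $N$,
\begin{equation}
\tau\le\frac{\pi^2}{1-b^2-C\sqrt\alpha}
\label{gap}
\end{equation}
whenever the denominator is positive. Thus $\tau=O(1/\Theta)$ for $\sqrt\alpha\ll\Theta\le1$.

(iii) For $T_0/2\le T<T_0$ put
\[
\epsilon=b-1,\qquad\theta=\epsilon/\sqrt\alpha,
\]
so that $\epsilon\approx|\Theta|$ near $T_0$. Let $m_0>0$ solve $m_0=I_1(2bm_0)/I_0(2bm_0)$, and let $f_0=2[\ln I_0(2bm_0)-bm_0^2]$. There is an absolute constant $\theta_0$ such that, for $\theta\ge\theta_0$ and large $N$, the equilibrium state satisfies
\begin{align}
N^{-1}\ln Z&=f_0+\alpha\ln(1/\epsilon)+O(\alpha\ln\theta),\label{F}\\
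N^{-1}\textstyle\sum_j\langle(|u_j|-m_0)^2\rangle&\le Cm_0^2\,\theta^{-2}\ln\theta,\label{rigid}\\
N^{-1}\langle\mathcal H\rangle&=-2T_0m_0^2\,[1+O(\theta^{-1}\sqrt{\ln\theta})],\label{E}
\end{align}
where $Z=1$ at $b=0$. Near $T_0$ one has $m_0^2\approx2|\Theta|$. The single-site paramagnet, which was predicted to be the equilibrium state down to $\Theta_G$, has $|\Theta|$ in place of $m_0^2$ \cite{CIS,CFIK}. It is thus wrong by a factor of two throughout $\sqrt\alpha\ll-\Theta\ll\alpha^{1/4}$.

(iv) Divide $(-\frac12,\frac12)$ into $M$ equal intervals, and let $Y(x)$ permute them, acting on each with slope $\pm1$. There are $2^MM!$ such profiles, and $M$ is any fixed integer. Let $w$ be a smooth weight with $|w|\le1$ that vanishes near $x=\pm\frac12$. Let $Q_w$, defined in (\ref{Q}), be the $w$-weighted average of the local wavenumber of $u$ in units of $2\pi\alpha$. In equilibrium $\langle Q_w\rangle=0$. Under the conditions of (iii), each $Y$ has an initial state for which
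\begin{equation}
\Big|\langle Q_w\rangle_t-\!\int\! wY\,dx\Big|\le\frac{C}{\theta^2}+C\sqrt{\frac{t}{t_*}},\quad
t_*=\frac{\epsilon^3}{\alpha^2\ln^2\theta}.
\label{memory}
\end{equation}
For $\sqrt\alpha\ll-\Theta\ll\alpha^{1/4}$ the longest time in the single-site theory is about $2|\Theta|/\alpha$. The time $t_*$ exceeds it by a factor of order $\theta^2/\ln^2\theta$.

Statement (i) is an all-orders resummation, and we do not prove that the series converges. Statements (ii)--(iv) are rigorous and do not depend on it.

We begin the quantitative analysis with (i). As in Ref.~\cite{CFI}, we expand the generating functional of (\ref{L}) in the coupling. The lines of a diagram are $bU$ or $bU^\dagger$. Its vertices are cumulants of one free wire and its response field, and their positions are summed without restriction \cite{Wortis}. These cumulants are bounded functions of time, since a response insertion merely differentiates a trigonometric monomial. By phase-rotation symmetry, each has an even number of legs.

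Let $\Pi$ be the part of the two-point function that is irreducible with respect to a coupling line. Its components are a response $\tilde G$ and a correlation $\tilde D$. The dressed line $W$ satisfies
\begin{equation}
W=\mathcal J+\mathcal J\Pi W,\qquad
\mathcal J=b\begin{pmatrix}0&U\\U^\dagger&0\end{pmatrix},
\label{W}
\end{equation}
and $\Pi$ is the sum of skeleton diagrams built from $W$. Time and field indices play no part in the following estimates, and we suppress them.

To find which skeletons survive at large $N$, we bound them using their connectivity, in the spirit of Ref.~\cite{MS}. Close a skeleton by joining its external legs with an extra line. Every cut of the closed graph contains an even number of lines, and the skeleton property excludes cuts of two. Hence every cut has at least four lines. Now delete the closing line and at most one other line $e$. For any partition of the vertices into $q$ classes, at least $2(q-1)$ of the remaining lines join different classes. By the theorem of Tutte and Nash-Williams \cite{TNW}, this is the condition for two spanning trees with no common line to exist.

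Suppose that all lines are matrices of bounded norm. Fix the position of one vertex, and sum the modulus of the product of the remaining lines over all other positions. We bound the lines outside the two trees by constants and separate the trees by the Cauchy--Schwarz inequality. Each tree then carries squared matrix elements and can be summed from its leaves inward, so the result is $O(1)$.

It follows that the skeleton has bounded absolute row and column sums, and hence bounded norm. Moreover, its total absolute sum is at most $\sum|(W_e)_{jj'}|\Gamma_{jj'}$, where $W_e$ is any internal line and $\Gamma\ge0$ has bounded row sums. For each skeleton we therefore have
\begin{equation}
\sum_{jj'}|\Pi_{jj'}|\le\text{const}\cdot\min\big\{N\max_{jj'}|(W_e)_{jj'}|,\ \sqrt N\|W_e\|_2\big\}.
\label{tree}
\end{equation}

Call a matrix of bounded norm \emph{negligible} if its squared Hilbert--Schmidt norm is $o(N)$. Call it \emph{locally uniform} if banded matrices $\mathcal A_{j-j'}(j/N)$ with continuous coefficients approximate it, in that norm, to within an arbitrarily small multiple of $\sqrt N$. Such a matrix has a symbol $\mathcal A(x,p)=\sum_d\mathcal A_d(x)e^{-ipd}$, and symbols multiply when the matrices do.

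Conjugation by $U$ preserves local uniformity. Indeed, for $\mathcal A_{kk'}=f(k/N)\delta_{k-k',d}$ we have, up to a matrix of finite rank,
\[
(U\mathcal AU^\dagger)_{jj'}=e^{2\pi i\alpha dj'/N}\,\frac{\alpha}{N}\sum_kf(k/N)\,e^{2\pi i\alpha k(j-j')/N}.
\]
This is a Riemann sum, and Parseval's identity controls its tail in $j-j'$. By linearity,
\begin{equation}
(U\mathcal AU^\dagger)(x,2\pi\alpha y)=\mathcal A(y,-2\pi\alpha x)\quad\text{for }|y|<\tfrac12,
\label{rot}
\end{equation}
and the symbol vanishes at other wavenumbers.

We now use induction on the order in $b$, labeling the layers by $h$ and $v$. At zeroth order $\Pi$ is diagonal. Suppose that up to some order its interlayer blocks are negligible and its blocks $\Pi^h$ and $\Pi^v$ are locally uniform. At the next order, up to negligible terms, (\ref{W}) gives
\begin{gather}
W^{hh}=K+K\Pi^hW^{hh},\qquad K=b^2U\Pi^vU^\dagger,\label{K}\\
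W^{hv}=b(1+W^{hh}\Pi^h)U.\nonumber
\end{gather}
Thus $W^{hh}$ is locally uniform. The block $W^{hv}$ is approximated by a banded matrix times $U$, whose elements are $O(N^{-1/2})$. The same holds with the layers exchanged.

A skeleton with vertices in both layers has an internal interlayer line, so it is negligible by (\ref{tree}). In a skeleton confined to one layer, (\ref{tree}) lets us replace the lines one at a time by their banded approximations. It then becomes the same skeleton for an infinite uniform chain, with $x$ held fixed. This completes the induction.

Equation (\ref{K}) and the single-layer skeletons are precisely the expansion of a chain with bare coupling $K$. The array is therefore described by one infinite chain for each $x$:
\begin{equation}
\begin{gathered}
\dot\phi_j=2\operatorname{Im}(s_j^*h_j)+\zeta_j,\\
h_j(t)=\eta_j(t)+\sum_{j'}\int_0^tK^G_{j-j'}(t,t')\,s_{j'}(t')\,dt'.
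\end{gathered}
\label{chain}
\end{equation}
Here $\eta$ is a circular Gaussian field with $\langle\eta_j(t)\eta^*_{j'}(t')\rangle=K^D_{j-j'}(t,t')$. By (\ref{rot}), at wavenumber $p=2\pi\alpha y$ the kernels are
\begin{equation}
K^G=b^2\tilde G^v(x,y),\qquad K^D=b^2\tilde D^v(x,y)
\label{kern}
\end{equation}
for $|y|<\frac12$, and zero otherwise. The response $G^h$ and correlation $D^h$ of this chain determine its irreducible parts through
\begin{equation}
\begin{aligned}
G^h&=\tilde G^h+\tilde G^hK^GG^h,\\
D^h&=(1+G^hK^G)\tilde D^h(1+G^hK^G)^\dagger+G^hK^DG^{h\dagger},
\end{aligned}
\label{dyson}
\end{equation}
where products are convolutions in time. The vertical chain at $y$ obeys the same equations with $h\leftrightarrow v$ and $p=-2\pi\alpha x$. Averaging over $x$ gives the functions of the array, which establishes (i). The static expansion has the same structure.

The single-site theory is recovered by discarding the intersite parts of $\tilde G$ and $\tilde D$. To see what is lost, take $\alpha\ll1$ and consider the static soft-mode mass $a=1-b^2\Pi^h\Pi^v\ll1$, for which $W^{hh}_d\approx P_d/a$. The four-leg vertex equals $-1$. The skeleton with one such vertex gives $\Pi=1-\alpha/a$, and hence $a=\Theta+\sqrt{\Theta^2+2\alpha}$ as in Ref.~\cite{CFI}.

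The skeleton with two vertices, whose time-dependent form drives the transition in that work, gives
\begin{equation}
\frac1{2a^3}\sum_dP_d^3\,e^{-2\pi i\alpha yd}=\frac{\alpha^2}{2a^3}\Big(\frac34-y^2\Big),\qquad|y|<\tfrac12,
\label{sunset}
\end{equation}
since the sum is a triple convolution of the band. Its $d=0$ term is only $\alpha^3/2a^3$. Equating that term to $a$ yields the scales $a\sim\alpha^{3/4}$ and $|\Theta|\sim\alpha^{1/4}$ of Ref.~\cite{CFI}. The full sum is larger by a factor of order $1/\alpha$. It also lifts the degeneracy of the soft modes: for $\sqrt\alpha\ll\Theta\ll1$ their mass acquires the dispersion $\alpha^2(x^2+y^2)/2a^3$.

More generally, a skeleton with $q$ four-leg vertices has $2q-1$ lines, each of size $\alpha/a$ and range $1/\alpha$, and $q-1$ free positions. It is therefore of order $a(\alpha/a^2)^q$. Each further pair of legs on a vertex costs a factor $\alpha/a$. At $a\sim\sqrt\alpha$ all the four-leg skeletons are comparable and the others drop out. The small-$\alpha$ theory then depends on the single parameter $\Theta/\sqrt\alpha$, and it cannot be truncated to the $p=4$ equations.

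We turn to the nonperturbative bounds, for which we need two facts about one wire. In a field $h$ it has weight $\exp(2\re h^*s)$, partition function $e^{\ell(|h|^2)}$ and mean $m(h)=\ell'(|h|^2)h$. The product formula for $I_0$ gives
\[
\ell(\rho)=\ln I_0(2\sqrt\rho)=\sum_i\ln(1+\rho/\rho_i),
\]
with $\rho_i>0$, $\sum\rho_i^{-1}=1$ and $\sum\rho_i^{-2}=\frac12$. In any field,
\begin{equation}
\Var(\re e^*s)\le\tfrac12|e|^2,\qquad
\Var F\le\tfrac{\pi^2}{2}\langle(\partial_\phi F)^2\rangle
\label{one}
\end{equation}
for every $e\in\mathbb C$ and every smooth $F$. The first bound \cite{DLSimon} follows by differentiating $m$, whose Jacobian is twice the covariance and has norm at most one. For the second, measure $\phi$ from $\arg h$, use $[F(\phi)-F(0)]^2\le\phi\int_0^\phi F'^2$, and note that the weight decreases with $|\phi|$.

The general spectral criterion of Ref.~\cite{BB} gives a gap only for $T>2T_0$. To prove (ii), we use the fact that the wires of one layer are independent when the other layer is fixed. Let $\kappa<1$ be the maximal correlation between a function of $s$ and a function of $v$. Conditional expectation has a smooth kernel, so $\kappa$ is attained by centered functions $f(s)$ and $g(v)$ of unit variance. They satisfy $\Phi(v)\equiv\E[f|v]=\kappa g$ and $\E[g|s]=\kappa f$. Thus
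\begin{equation}
\langle\Var(f|v)\rangle=1-\kappa^2,\quad
\langle\Var(\Phi|s)\rangle=\kappa^2(1-\kappa^2).
\label{kappa}
\end{equation}

The integral defining $\Phi$ extends it to all $v\in\mathbb C^N$. With $\xi_e=2b\re(s-\E[s|v])^\dagger Ue$, its derivatives are
\[
\partial_e\Phi=\Cov(f,\xi_e|v),\qquad
\partial_e\partial_{e'}\Phi=\Cov(f,\xi_e\xi_{e'}|v).
\]
By (\ref{one}), $\Var(\xi_e|v)\le2b^2\|e\|^2$. Next let $e_k$ and $e'_k$ each be the $k$th basis vector times $1$ or $i$. For real $\beta_k$, the sum $\sum_k\beta_k\xi_{e_k}\xi_{e_k'}$ is a quadratic form in independent, bounded, centered variables. Its variance is at most $C$ times its squared Hilbert--Schmidt norm, and hence at most
\[
C\sum_{kl}|\beta_k\beta_l|P_{kl}^2\le C\alpha\sum_k\beta_k^2,
\]
because $\sum_lP_{kl}^2\le P_{kk}=\alpha$. Writing $\nabla_k$ for the gradient in the plane of $v_k$, we obtain by duality
\begin{equation}
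\begin{aligned}
\textstyle\sum_k|\nabla_k\Phi|^2&\le2b^2\Var(f|v),\\
\textstyle\sum_k|\nabla_k^2\Phi|^2&\le C\alpha\Var(f|v).
\end{aligned}
\label{grad}
\end{equation}

Let $\E_k$ average over $v_k$ with all other wires fixed, and put $\gamma=\E_k\nabla_k\Phi$. The linear function $\gamma\cdot v_k$ has variance at most $|\gamma|^2/2$. Two applications of the second bound in (\ref{one}) show that $\Phi-\gamma\cdot v_k$ has variance at most $C\E_k|\nabla_k^2\Phi|^2$. Combining the two parts with weights $1+\alpha^{\pm1/2}$ gives
\[
\Var_k\Phi\le\frac{1+\sqrt\alpha}{2}\,\E_k|\nabla_k\Phi|^2+\frac{C}{\sqrt\alpha}\,\E_k|\nabla_k^2\Phi|^2 .
\]
By independence, the average of $\sum_k\Var_k\Phi$ bounds $\langle\Var(\Phi|s)\rangle$. Equations (\ref{kappa}) and (\ref{grad}) then yield $\kappa^2\le b^2+C\sqrt\alpha$.

On centered functions, the sum of the two conditional expectations has norm at most $1+\kappa$. For any $F(s,v)$ it follows that
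\[
(1-\kappa)\Var F\le\langle\Var(F|s)+\Var(F|v)\rangle\le\tfrac{\pi^2}{2}\langle|\nabla F|^2\rangle,
\]
where $\nabla$ acts on all $2N$ phases. This proves (\ref{gap}).

Below $T_0$ we need states of low energy. Quadratic phase profiles were used as trial states at $\alpha=1$ in Ref.~\cite{CIS}, while for small $\alpha$ ordered states were thought to be absent or inaccessible \cite{CFIK}. In fact every profile $Y$ gives one. Let an interval with center $x_*$ be mapped with slope $\pm1$ onto the interval with center $y_*$. On these two blocks of wires put $j'=j-Nx_*$, $k'=k-Ny_*$ and
\begin{equation}
\begin{aligned}
s^0_j&=\exp[2\pi i\alpha(y_*j\pm j'^2/2N)],\\
v^0_k&=\exp[-2\pi i\alpha(x_*k'\pm k'^2/2N)\pm i\pi/4].
\end{aligned}
\label{chirp}
\end{equation}
Rounding the block lengths affects only $O(M)$ wires. The local wavenumber of $s^0$ is $2\pi\alpha Y(x)$.

The sum of $s^{0*}_jU_{jk}v^0_k$ over the two blocks is
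\[
\sqrt{\frac\alpha N}\,e^{\pm i\pi/4}\!\!\sum_{|d|<N/M}\!\!\Big(\frac NM-|d|\Big)e^{\mp i\pi\alpha d^2/N}=\frac NM+o(N).
\]
Here we used van der Corput's lemma \cite{Titch}: a sum $\sum_de^{2\pi i\varphi(d)}$ with $\varphi'$ monotone and $|\varphi'|\le\alpha<1$ equals the corresponding integral up to $O(1)$. Each pair of blocks thus saturates the bound $\|U\|\le1$, and so
\begin{equation}
\|Uv^0-s^0\|^2+\|U^\dagger s^0-v^0\|^2=o(N).
\label{sat}
\end{equation}
To leading order in $N$, these configurations are ground states.

To add thermal fluctuations, let $\lambda_i$ be the singular values of $U$ and put $n=\alpha N$. The $L\times L$ extension of $P$ is a projector, with $|P_d|\le1/(2|d|)$ in cyclic distance. Hence $\sum\lambda_i^2=n$ and $\sum\lambda_i^2(1-\lambda_i^2)=O(\ln N)$. Keep the $n'$ values that exceed $N^{-1/4}$, collect them in a diagonal matrix $\Lambda$, and let $A$ and $B$ be the isometries formed by their singular vectors. Then $UB=A\Lambda$, $U^\dagger A=B\Lambda$, and
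\begin{equation}
\sum_{i\le n'}(\lambda_i^{-1}-1),\quad n'-n,\quad\|AA^\dagger-P\|_2^2
\label{svd}
\end{equation}
are all $o(N)$, as is $\|BB^\dagger-P\|_2^2$.

We also put $r_0=bm_0$, so that $b\ell'(r_0^2)=1$ and $r_0^2$ is comparable to $\epsilon$. Define
\[
V(\psi)=\frac{|\psi|^2}{b}-\ell(|\psi|^2)+\frac{f_0}2,\qquad
\delta(\psi)=m(\psi)-\frac\psi b .
\]
As a function of $\rho=|\psi|^2$, $V$ has its minimum, zero, at $r_0^2$. Its second derivative lies in $(0,\frac12]$ and is bounded below on bounded intervals. So $V$ is comparable to $(\rho-r_0^2)^2$ for $\rho\le C$, and to $\rho$ beyond that. Since $|\delta|=|\psi|\,|\ell'(\rho)-\ell'(r_0^2)|$, we have
\begin{equation}
c\epsilon(|\psi|-r_0)^2+c|\delta(\psi)|^2\le V(\psi)\le\tfrac14(|\psi|^2-r_0^2)^2 .
\label{V}
\end{equation}

We first bound $Z$ from below. Draw $z\in\mathbb C^{n'}$ with independent circular Gaussian components of variance $1/\epsilon$. Then draw the wires independently in the fields
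\[
\psi=r_0s^0+Az,\qquad\psi'=r_0v^0+Bz .
\]
Call the resulting distribution of the wires $\nu$, and the Gibbs distribution $\mu$. We write $m,\delta$ and $m',\delta'$ for the vectors associated with $\psi$ and $\psi'$. With $p_j=(AA^\dagger)_{jj}$,
\[
\E(|\psi_j|^2-r_0^2)^2=2r_0^2p_j/\epsilon+2p_j^2/\epsilon^2 .
\]
By (\ref{svd}), $\sum p_j=n+o(N)$ and $\sum p_j^2=\alpha n+o(N)$. Since $\alpha\le\epsilon^2$, the means of $\sum V(\psi_j)$ and $\|\delta\|^2$ are at most $Cn$. The same holds for the other layer.

At fixed $z$, the mean of $-\mathcal H/T$ is $2b\re m^\dagger Um'$. The entropy of the horizontal layer relative to the uniform distribution is $2\re m^\dagger\psi-\sum\ell(|\psi_j|^2)$, and similarly for the vertical layer. By (\ref{sat}) and (\ref{svd}), we may replace $U\psi'$ by $\psi$ and $U^\dagger\psi$ by $\psi'$ at a mean cost $o(N)$. The energy term minus the two relative entropies then equals
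\[
Nf_0-\sum_jV(\psi_j)-\sum_kV(\psi'_k)+2b\re\delta^\dagger U\delta',
\]
whose mean is at least $Nf_0-Cn$.

Averaging over $z$ raises the entropy by the mutual information between $z$ and the wires. The estimator $A^\dagger(bs-r_0s^0)$ differs from $z$ by $bA^\dagger(s-m+\delta)$, which has mean square at most $Cn$. Since a Gaussian maximizes entropy at fixed variance, the information is at least $n'\ln(1/C\epsilon)$. With $\KL$ denoting relative entropy, the Gibbs variational identity gives
\begin{equation}
\ln Z-\KL(\nu|\mu)\ge Nf_0+n\ln(1/\epsilon)-Cn .
\label{lower}
\end{equation}

For the upper bound we use
\[
2\re s^\dagger Uv\le\tfrac12\sum_{i\le n'}\lambda_i\,|(A^\dagger s+B^\dagger v)_i|^2+2N^{3/4}
\]
and decouple each square by a Gaussian integral. For any $F\ge0$ this yields
\begin{gather}
Z\langle F\rangle\le e^{Nf_0+o(N)}\int d^{2n'}\!z\;e^{-S(z)}\,\E_zF,\label{HS}\\
S=\sum_jV(\psi_j)+\sum_kV(\psi'_k)+\frac2b\sum_i(\lambda_i^{-1}-1)|z_i|^2 .\nonumber
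\end{gather}
Now $\psi=Az$ and $\psi'=Bz$, and $\E_z$ averages over independent wires in these fields.

Put $X=\sum_j(|u_j|-m_0)^2$. The identity
\[
bu=\psi-A(1-\Lambda)z+bU\delta'+bU(v-m')
\]
and (\ref{V}) show that $c\epsilon X\le\frac12S+\frac12\|U(v-m')\|^2$ for a small enough $c$. The variance bound in (\ref{one}) holds in every field, so $\E_z\exp[2\re e^\dagger(v-m')]\le\exp\|e\|^2$ for all $e\in\mathbb C^N$. One more Gaussian integration gives
\[
\E_z\,e^{\|U(v-m')\|^2/2}\le\det(1-P/2)^{-1}\le e^n .
\]
Finally, because $\|\psi\|=\|z\|$,
\[
S\ge c\epsilon(\|z\|-r_0\sqrt N)^2\ge c\epsilon\theta^{-2}\big(\tfrac12\|z\|^2-r_0^2N\big),
\]
where $\epsilon\theta^{-2}r_0^2N\le Cn$. The integral in (\ref{HS}) is now bounded by a Gaussian one, and
\begin{equation}
\ln\big[Z\langle e^{c\epsilon X}\rangle\big]\le Nf_0+n\ln(1/\epsilon)+Cn\ln\theta .
\label{upper}
\end{equation}

Since $X\ge0$, (\ref{lower}) and (\ref{upper}) prove (\ref{F}). They also show that $\KL(\nu|\mu)$ and $\ln\langle e^{c\epsilon X}\rangle$ are at most $Cn\ln\theta$. Let $\nu_t$ be the evolution of $\nu$ under (\ref{L}). Its entropy relative to $\mu$ cannot increase, so the inequality $c\epsilon\langle X\rangle_t\le\KL(\nu_t|\mu)+\ln\langle e^{c\epsilon X}\rangle$ gives
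\begin{equation}
\langle X\rangle_t\le Cn\epsilon^{-1}\ln\theta\qquad\text{for all }t.
\label{X}
\end{equation}
The same inequality applies to $\mu$ itself, which proves (\ref{rigid}). Averaging over $s$ at fixed $v$ gives $\langle\mathcal H\rangle=-2T_0\sum_j\langle|u_j|\,|m(bu_j)|\rangle$. Because $m$ is Lipschitz and $|m(bm_0)|=m_0$, (\ref{E}) follows from (\ref{rigid}).

It remains to prove (iv). Let $\chi$ be a fixed smooth function that equals $0$ below $\frac14$ and $1$ above $\frac12$, and consider the one-form $\omega=\chi(|u|/m_0)\,d\arg u$. We define
\begin{equation}
Q_w=\frac1{2\pi\alpha N}\sum_jw(j/N)\int_{u_j}^{u_{j+1}}\omega,
\label{Q}
\end{equation}
where each integral runs along a straight segment. The symmetry $s_j\to s_j^*$, $v_k\to v_{-k}^*$ conjugates $u$ and reverses $Q_w$, so $\langle Q_w\rangle=0$ in equilibrium.

Call a segment \emph{bad} if it meets the disk $|u|<m_0/2$. The form $d\omega$ vanishes outside this disk and is at most $C/m_0^2$ inside it. When $u_j$ is varied, the endpoint terms of the two adjacent segments cancel, apart from the $O(1/N)$ change in $w$. By Stokes' theorem, with $\Delta_j=u_{j+1}-u_j$,
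\[
\|\partial_uQ_w\|^2\le\frac{C}{\alpha^2N^2m_0^4}\sum_{\rm bad}|\Delta_j|^2+O(N^{-3}),
\]
where the sum is over bad segments in the support of $w$.

The formula $u=Uv$ defines $u_j$ beyond the ends of the array as well. This sequence is bounded by $\sqrt N$ and contains only wavenumbers $|p|\le\pi\alpha$. Multiplying $e^{ip}-1$ by a smooth cutoff, we can therefore write $\Delta$ as the convolution of $u$ with a kernel bounded by $C\alpha^2(1+\alpha|d|)^{-4}$. On the support of $w$, sites outside the array contribute $O(N^{-5/2})$. Inside it, $u$ is a sequence of modulus $m_0$ plus a remainder of squared norm $X$. Hence
\[
|\Delta_j|\le C\alpha m_0+R_j,\qquad\sum_jR_j^2\le C\alpha^2X+o(1).
\]

For large $\theta_0$ we have $C\alpha\le\frac18$, since $\alpha\le\theta_0^{-2}$. A bad segment then requires $|u_j|<3m_0/4$ or $R_j>m_0/8$, so there are at most $C[X+o(1)]/m_0^2$ of them. It follows that $\sum_{\rm bad}|\Delta_j|^2\le C\alpha^2X+o(1)$, and
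\begin{equation}
\|\partial_uQ_w\|^2\le C\,\frac{X+o(1)}{N^2m_0^4}.
\label{dQ}
\end{equation}
This holds whenever $u=Uv$ with $|v_k|\le1$. As $\|U\|\le1$, it also bounds $|\nabla Q_w|^2$.

To find the initial value of $Q_w$, put $u^0=m_0Uv^0$. The integrals in (\ref{Q}) are Lipschitz in their endpoints, so (\ref{chirp}) and (\ref{sat}) give $Q_w(u^0)=\int wY\,dx+o(1)$. In the state $\nu$,
\[
u-u^0=U(v-m'+\delta'+Bz/b)
\]
has mean square norm at most $Cn/\epsilon$. Along the straight path from $u^0$ to $u$ we have $X\le2\|u-u^0\|^2+o(N)$. Integrating (\ref{dQ}) along this path gives
\[
\Big|\langle Q_w\rangle_0-\int wY\,dx\Big|\le\frac{C\alpha}{\epsilon m_0^2}\le\frac C{\theta^2}.
\]

For the time dependence, let $\sigma_t=\ln(d\nu_t/d\mu)$. The Fokker--Planck equation implies
\[
\partial_t\langle Q_w\rangle_t=-\langle\nabla Q_w\cdot\nabla\sigma_t\rangle_t,\quad
\partial_t\KL(\nu_t|\mu)=-\langle|\nabla\sigma_t|^2\rangle_t .
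\]
The Cauchy--Schwarz inequality, together with (\ref{X}) and (\ref{dQ}), then gives
\begin{align*}
|\langle Q_w\rangle_t-\langle Q_w\rangle_0|^2
&\le\KL(\nu|\mu)\int_0^t\langle|\nabla Q_w|^2\rangle_{t'}\,dt'\\
&\le C\,\frac{\alpha^2\ln^2\theta}{\epsilon^3}\,t,
\end{align*}
which proves (\ref{memory}).

These results can be tested in a fabricated array. Since $T_0\sqrt\alpha=J_0$, the scaling variable near $T_0$ is $\theta\approx(T_0-T)/J_0$. The width of the temperature interval in which freezing sets in is thus of order $J_0$, independent of the applied field. The single-site theory instead puts the transition a distance of order $J_0\alpha^{-1/4}$ below $T_0$. For $J_0\ll T_0-T\ll T_0$ the equilibrium energy per wire is $-2(T_0-T)$ to leading order, twice the single-site value.

In summary, the large-$N$ dynamics of the periodic array closes on a family of one-dimensional chains for every $\alpha\le1$. At small $\alpha$ it does not reduce to the $p=4$ spherical model, and its characteristic reduced temperature is $\alpha^{1/2}$. Above this window the array relaxes in a time $O(1/\Theta)$. Below it the local field has a rigid amplitude, and any of the profiles $Y$ is stored for a time at least of order $|\Theta|^3/(\alpha^2\ln^2\theta)$. In the limit $N\to\infty$ followed by $\alpha\to0$, these bounds give a sharp loss of ergodicity at $T_0$. We have not shown that the relaxation time diverges at fixed $\alpha$, nor whether such a transition would be glassy or would order the winding profile. Equations (\ref{chain})--(\ref{dyson}) are the starting point for deciding this.

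\end{document}
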